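\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\mathbf v}
\newcommand{\ze}{\mathbf z}
\newcommand{\Te}{\mathbf T}
\newcommand{\Pe}{\mathbf P}
\newcommand{\He}{\mathbf H}
\newcommand{\Fe}{\mathbf F}
\newcommand{\Je}{\tilde{\mathbf J}}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\En}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\mo}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\di}{div}
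\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{Global Sharp Interface Limit of a Diffuse Interface Model\\ for Two-Phase Flow with Surfactants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit of vanishing interface thickness for a Navier-Stokes/Cahn-Hilliard system with a soluble surfactant that determines the surface tension. The mobility is fixed and the constitutive laws keep the surface tension positive. In bounded domains in two and three dimensions, and for initial data of bounded energy, a subsequence of weak solutions converges for all times to a solution of a sharp interface problem. Neither smoothness of the limit nor convergence of the energies is assumed. The limit interface is an integral varifold with square integrable mean curvature, on which the Gibbs isotherm, the Marangoni stress and the surface diffusion are identified. The Gibbs-Thomson law acquires a solute drag term. If there is no surface diffusion, we show that the limit interface is transported by the fluid, although the mobility does not tend to zero.
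\end{abstract}

\section{Introduction and Main Result}

A surfactant dissolved in two immiscible fluids collects at their interface and reduces its tension. The classical description couples the Navier-Stokes equations to diffusion equations in the bulk and on a moving hypersurface, see \cite{BPS} for local well-posedness. It ends when drops split or merge. Garcke, Lam and Stinner \cite{GLS}, building on \cite{AGG}, therefore proposed diffuse interface models with an energy inequality. Abels, Garcke and Weber \cite{AGW} constructed global weak solutions for a variant, a case of ``Model D'' in \cite{AGLW}. In \cite{GLS,AGLW} these models are linked to a sharp interface by formal expansions, for small or degenerate mobility. Such expansions presuppose a smooth interface, so they say nothing about topological changes, for which the models were designed.

For clean interfaces, global convergence to varifold solutions is due to Chen \cite{Chen} for the Cahn-Hilliard equation, and to Abels and R\"oger \cite{AR} and Abels and Lengeler \cite{AL} for two-phase flow. These varifolds are not shown to be rectifiable. Integrality and equipartition of the energy were proved for stationary problems in \cite{HT,RS,RT,Will}, and the planar Navier-Stokes/Allen-Cahn system was treated recently in \cite{LT}. In all these works the surface tension is constant. A prescribed variable tension is considered in \cite{GMS} under an energy convergence assumption, and bulk-surface diffusion for a given smooth interface in \cite{ALS}.

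In this paper we identify the limit of the surfactant model globally in time, for a fixed mobility as in \cite{AGW}. Now the tension depends on an unknown $q$, which is only in $H^1$ and has to be evaluated and differentiated on the limit interface. Moreover, the adsorbed mass depends on the potential part of the energy alone, so that equipartition is indispensable. To our knowledge no global limit was known for this system.

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded smooth domain with outer normal $n$, and let $Q=\Omega\times(0,\infty)$, $Q_T=\Omega\times(0,T)$. The model is
\begin{align}
\partial_t(\rho\ve)+\di\big(\ve\otimes(\rho\ve+\Je)-2\eta(\varphi)D\ve-\Te\big)+\nabla p&=0,\qquad \di\ve=0,\label{m1}\\
\partial_tS+\di(S\ve-m\nabla q)&=0,\label{m2}\\
\partial_t\varphi+\di(\varphi\ve-\tilde m(\varphi)\nabla\mu)&=0,\label{m3}\\
-\eps\Delta\varphi+\tfrac1\eps h(q)W'(\varphi)&=\mu\label{m4}
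\end{align}
in $Q$, with $\ve=0$ and $\partial_n\varphi=\partial_n\mu=\partial_nq=0$ on $\partial\Omega$. Here $\ve$ is the velocity, $D\ve$ its symmetric gradient and $\varphi$ the order parameter, and $\mu$, $q$ are the chemical potentials of the mixture and of the surfactant. The density $\rho=\rho(\varphi)$ is affine and $\Je=-\rho'\tilde m(\varphi)\nabla\mu$. The capillary stress, the surfactant density and the surfactant mobility are, as in \cite{AGLW},
\begin{gather*}
\Te=\big(\tfrac\eps2|\nabla\varphi|^2+\tfrac1\eps h(q)W(\varphi)\big)\Id-\eps\nabla\varphi\otimes\nabla\varphi,\\
S=\tfrac1\eps f(q)W(\varphi)+g(q),\qquad m=m_b(\varphi,q)+\tfrac2\eps M_\Gamma(q)\sigma(q)W(\varphi),
\end{gather*}
where $f=-h'$ and $\sigma=\sqrt h$ is the surface tension. With $G(q)=\int_0^qsg'(s)\,ds$, the energy and the dissipation are
\begin{align*}
E^\eps&=\int_\Omega\tfrac\rho2|\ve|^2+\tfrac\eps2|\nabla\varphi|^2+\tfrac1\eps\big(h(q)+qf(q)\big)W(\varphi)+G(q)\,dx,\\
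\mathcal D^\eps&=\int_\Omega2\eta|D\ve|^2+\tilde m|\nabla\mu|^2+m|\nabla q|^2\,dx .
\end{align*}

\begin{assumption}\label{ass}
Let $I\ni0$ be a bounded open interval and $0<c_1<c_2$.
\begin{enumerate}
\item $W\in C^3(\R)$ vanishes at $\pm1$, is positive elsewhere, and $\int_{-1}^1\sqrt{2W}=1$. For some $s_0\in(0,1)$ and $p_0\in[0,2]$ we have $c_1|s|^{p_0}\le W''(s)\le c_2|s|^{p_0}$ if $|s|\ge s_0$.
\item $h\in C^\infty(\R)$ is concave, and $h>0$, $f>0$ on $\overline I$.
\item $g\colon I\to\R$ is a smooth bijection with $g(0)=0$, $g'>0$ and $qg''(q)\ge0$.
\item $\eta,\tilde m\in C^1(\R;[c_1,c_2])$, $0\le M_\Gamma\in C(\overline I)$, $m_b\in C(\R\times I)$, and
\[c_1g'(q)^2\le m_b(\varphi,q)\le c_2(1+|g(q)|)^{5/2}.\]
\end{enumerate}
\end{assumption}

An example is $W=\frac9{32}(1-s^2)^2$, $I=(-1,1)$, $h=2-q$, $g=q(1-q^2)^{-4}$, $m_b=(g')^2$. Conditions iii) and iv) differ from the growth conditions in \cite{AGW} for the following reason. A concave decreasing $h$ is negative for large $q$, and then there is no surface tension. Positivity of $\sigma$ is also assumed in \cite{AGLW}. We enforce it by letting $g$ blow up at the ends of $I$, in the manner of a singular potential.

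We say that $\partial_tu+\di F=0$ holds \emph{weakly with initial value $u_0$} if
\[\int_0^\infty\!\!\int_{\Ob}(u\,\partial_t\phi+F\cdot\nabla\phi)+\int_{\Ob}u_0\,\phi|_{t=0}=0\qquad\text{for all }\phi\in C_c^1(\Ob\times[0,\infty)).\]
Here $u$, $F$, $u_0$ may be measures. For a momentum equation the test functions are smooth, divergence free and compactly supported in $\Omega\times[0,\infty)$.

\begin{definition}\label{def:eps}
Let $\ve_0\in L^2_\sigma(\Omega)$, let $\varphi_0\in H^2(\Omega)$ with $\partial_n\varphi_0=0$, and let $q_0\colon\Omega\to I$ with $g(q_0)\in L^1(\Omega)$. A weak solution of \eqref{m1}--\eqref{m4} consists of $q\colon Q\to I$ and $\ve,\varphi,\mu$ with
\[\ve\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_0),\quad\varphi\in L^\infty(0,T;H^1),\quad\mu,\,g(q)\in L^2(0,T;H^1)\]
for all $T$ and $c_1\le\rho(\varphi)\le c_2$, such that \eqref{m1}--\eqref{m3} hold weakly with the corresponding initial values, \eqref{m4} holds with test functions in $H^1(\Omega)$ for almost all $t$, and
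$E^\eps(t_2)+\int_{t_1}^{t_2}\mathcal D^\eps\,dt\le E^\eps(t_1)$ for almost all $t_1<t_2$, including $t_1=0$.
\end{definition}

The following theorem is deduced from \cite{AGW} in Section~\ref{sec:ex}.

\begin{theorem}[Existence for $\eps>0$]\label{thm:ex}
Let Assumption~\ref{ass} hold and let $\rho\in[c_1,c_2]$ be constant. Then a weak solution exists for every $\eps>0$ and all data as in Definition~\ref{def:eps}.
\end{theorem}

We first describe the limit problem for a smooth interface $\Gamma_t$ between the phases $\{\chi=\pm1\}$. Let $\nu$ be the normal pointing into $\{\chi=1\}$, $V$ the normal velocity, $\He$ the mean curvature vector, $[\,\cdot\,]$ the jump in direction $\nu$, and $w=V-\ve\cdot\nu$. The surface concentration is given by the Gibbs isotherm
\[c^\Gamma(q)=-\sigma'(q)=\frac{f(q)}{2\sigma(q)}.\]
In both phases \eqref{m1}--\eqref{m3} hold with $\varphi=\chi$ and $\Te=0$. Across $\Gamma_t$ the functions $\ve,\mu,q$ are continuous, and
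\begin{gather}
[p\,\Id-2\eta D\ve]\nu=\sigma\He+\nabla_\Gamma\sigma,\qquad 2w=-[\tilde m\nabla\mu]\cdot\nu,\label{s1}\\
\big(\partial_t+(\ve+w\nu)\cdot\nabla\big)c^\Gamma+c^\Gamma\di_\Gamma(\ve+w\nu)=\di_\Gamma(M_\Gamma\nabla_\Gamma q)+[m_b\nabla q]\cdot\nu,\label{s2}\\
\sigma\,\He\cdot\nu=2\mu+\frac{(c^\Gamma)^2}{M_\Gamma}\,w.\label{s3}
\end{gather}
The last term is absent for clean interfaces. A layer that moves relative to the fluid has to take its surfactant along by diffusion in the normal direction, and this exerts a force. For grain boundaries the effect is known as solute drag \cite{Cahn}.

In the weak formulation, $\ze$ is the limit of $\nabla q$ inside the layer. Varifolds and traces are explained in Section~\ref{sec:pre}.

\begin{definition}\label{def:lim}
Let $\ve,\mu,q$ lie in the spaces of Definition~\ref{def:eps} and let $\chi\in L^\infty(0,\infty;BV(\Omega;\{\pm1\}))$, with $D\chi=2\nu\,\Hd\llcorner\Gamma_t$ and $\nu=0$ off the reduced boundary $\Gamma_t\subset\Omega$. Let $(\omega_t)$ be a bounded measurable family of measures on $\Ob$, with $\ve\in L^1(\omega_tdt)$ and $\ze\in L^2(\omega_tdt)^d$ on bounded time intervals. We call this a varifold solution with data $(\mathbf p_0,S_0,\chi_0,E_0)$ if:
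\begin{enumerate}
\item For almost all $t$, $\omega_t=\theta\,\Hd\llcorner\Sigma_t$ is an integral varifold with the trace property and with tangent projection $\Pe$. Up to a null set, $\Gamma_t$ is the part of $\Sigma_t\cap\Omega$ where $\theta$ is odd.
\item With all coefficients evaluated at $(\chi,q)$, the equations
\begin{align}
\partial_t(\rho\ve)+\di\big(\ve\otimes(\rho\ve+\Je)-2\eta D\ve-\sigma\Pe\,\omega_t\big)+\nabla p&=0,\label{l1}\\
\partial_tS+\di(S\ve-m_b\nabla q-M_\Gamma\ze\,\omega_t)&=0,\qquad S=g(q)+c^\Gamma\omega_t,\label{l2}\\
\partial_t\chi+\di(\chi\ve-\tilde m\nabla\mu)&=0\label{l3}
\end{align}
hold weakly with initial values $\mathbf p_0$, $S_0$, $\chi_0$.
\item For almost all $t$ there is $\He\in L^2(\omega_t)^d$ such that
\begin{gather}
\int\Psi(q)\,\Pe:\nabla X\,d\omega_t=-\int\big(\Psi(q)\He+\Psi'(q)\Pe\ze\big)\cdot X\,d\omega_t,\label{l4}\\
\sigma\He=\frac{2\mu}\theta\,\nu-c^\Gamma(\Id-\Pe)\ze\qquad\omega_t\text{-a.e.}\label{l5}
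\end{gather}
for all $\Psi\in C^1(\overline I)$ and all $X\in C^1(\Ob)^d$ with $X\cdot n=0$ on $\partial\Omega$.
\item $\chi\in BV(Q_T)$ for all $T$, and $\partial_t\chi=-2V\,\Hd\llcorner\Gamma_t\,dt$ with $V=(\ve-M_\Gamma\ze/c^\Gamma)\cdot\nu$.
\item $E(t_2)+\int_{t_1}^{t_2}\mathcal D\,dt\le E(t_1)$ for almost all $t_1<t_2$, including $t_1=0$ with $E(0):=E_0$, where
\begin{align*}
E&=\int_\Omega\tfrac\rho2|\ve|^2+G(q)\,dx+\int(\sigma+qc^\Gamma)\,d\omega_t,\\
\mathcal D&=\int_\Omega2\eta|D\ve|^2+\tilde m|\nabla\mu|^2+m_b|\nabla q|^2\,dx+\int M_\Gamma|\ze|^2\,d\omega_t .
\end{align*}
\end{enumerate}
\end{definition}

For $\Psi=1$, \eqref{l4} says that $\He$ is the generalized mean curvature, with a right contact angle. For general $\Psi$ it says that $\Pe\ze$ is the weak surface gradient of $q$, cf.\ \cite{Menne}. By iv) and \eqref{l5}, the law \eqref{s3} holds almost everywhere on $\Gamma_t$, with $\mu/\theta$ in place of $\mu$. If everything is piecewise smooth and $\omega_t=\Hd\llcorner\Gamma_t$, integration by parts gives \eqref{s1}--\eqref{s3}.

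Our main result is:

\begin{theorem}[Sharp interface limit]\label{thm:main}
Let Assumption~\ref{ass} hold and $M_\Gamma>0$ on $\overline I$. Let $(\ve_k,\varphi_k,\mu_k,q_k)$ be weak solutions with $\eps=\eps_k\to0$ such that
\begin{equation}\label{data}
\sup_kE^{\eps_k}(0)<\infty,\qquad\sup_k\Big|\frac1{|\Omega|}\int_\Omega\varphi_k(0)\,dx\Big|<1 .
\end{equation}
Then there are a subsequence and a varifold solution, whose data are the weak limits of $\rho\ve_k$, $S_k$, $\varphi_k$, $E^{\eps_k}$ at $t=0$, such that for all $T$
\[\varphi_k\to\chi\text{ in }C([0,T];L^2),\quad(\ve_k,g(q_k))\to(\ve,g(q))\text{ in }L^2(Q_T),\quad\mu_k\wto\mu\text{ in }L^2(0,T;H^1).\]
For almost all $t$ we have $E^{\eps_k}(t)\to E(t)$ and, as measures on $\Ob$,
\[\eps_k|\nabla\varphi_k|^2\wto\sigma(q)\,\omega_t,\qquad\tfrac1{\eps_k}f(q_k)W(\varphi_k)\wto c^\Gamma(q)\,\omega_t .\]
\end{theorem}

The drag coefficient in \eqref{s3} is infinite for $M_\Gamma=0$, that is, if $m$ does not depend on $\eps$. In this case the classical kinematic condition holds in the limit, in contrast with \cite{AR,AL}.

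\begin{theorem}[No phase change without surface diffusion]\label{thm:pin}
Replace $M_\Gamma>0$ by $M_\Gamma\equiv0$ in the hypotheses of Theorem~\ref{thm:main}. Then, for a subsequence and all $T$, $\varphi_k\to\chi$ in $C([0,T];L^2)$, $\ve_k\wto\ve$ in $L^2(0,T;H^1_0)$ and $\nabla\mu_k\wto0$ in $L^2(Q_T)$, where $|\chi|=1$ and $\partial_t\chi+\di(\chi\ve)=0$.
\end{theorem}

\noindent\textbf{Remark:} For equal densities, Theorems~\ref{thm:ex} and~\ref{thm:main} give global weak solutions of \eqref{s1}--\eqref{s3}. For different densities the limit theorems apply to all solutions with $c_1\le\rho(\varphi)\le c_2$, but we do not construct such solutions. We do not exclude $\theta>1$, which describes a thin film carrying $\theta$ layers of surfactant. For $M_\Gamma=0$ only the kinematic condition is identified, and vanishing mobility is not treated.

\medskip
\noindent\textbf{Remark:} The proof rests on three observations. First, the stress identity bounds the Newtonian potential of $W(\varphi)/\eps$ and makes this density compact in $H^1(\Omega)'$, so that $q$, $\ve$ and $\mu$ can be evaluated on the limit interface. Second, the Lebesgue decomposition of the conserved measure $S$ determines both $q$ and the varifold. This gives compactness of the varifolds in time without a Brakke inequality. Third, a point can change its phase only when a layer of surfactant passes over it, which bounds $\partial_t\chi$ by the surfactant flux.

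At fixed time we adapt known methods to the rough coefficient $h(q)$. The monotonicity formula is that of \cite{Ilm,HT}, and the discrepancy is estimated by the maximum principle argument of \cite{Mod85,Chen,RS}. Integrality is obtained by slicing and Allard's constancy lemma \cite{All86}. The route from density bounds to rectifiability and slicing is also taken in \cite{Will} for constant coefficients.

\section{Preliminaries}\label{sec:pre}

\textbf{Notation:} Integrable functions on $\Omega$ are identified with measures on $\R^d$ supported in $\Ob$, and $\wto$ also denotes weak-$*$ convergence of measures. We write $\Phi_\#\alpha$ for an image measure, $\mathbb P_\sigma$ for the Helmholtz projection onto $L^2_\sigma(\Omega)$, and $\mathbb G$ for the set of orthogonal projections onto hyperplanes. A field $X$ is \emph{tangential} if $X\cdot n=0$ on $\partial\Omega$. Subsequences are not relabelled, and the index $k$ is often dropped inside estimates. We set
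\[a=\frac{W(\varphi)}\eps,\quad e=\frac\eps2|\nabla\varphi|^2+h(q)a,\quad\xi=\frac\eps2|\nabla\varphi|^2-h(q)a,\quad\Pe=\Id-\frac{\nabla\varphi\otimes\nabla\varphi}{|\nabla\varphi|^2},\]
with a fixed $\Pe\in\mathbb G$ where $\nabla\varphi=0$. Then
\begin{equation}\label{alg}
\Te\le e\,\Id,\qquad\tr\Te=(d-1)e-\xi=(d-2)e+2ha,\qquad|\Te-e\Pe|+|\Te-2ha\Pe|\le C|\xi| .
\end{equation}
Assumption~\ref{ass} implies $h+qf\ge h(0)$, $g'\ge g'(0)$, $|g|\le C(1+G)$, and
\begin{equation}\label{W}
(|s|-1)^2\le CW(s),\qquad|W'|\le C(\sqrt W+W),\qquad W(s)\le W'(s)(s\mp1)\ \text{ if }\pm s\ge s_0 .
\end{equation}
We fix a smooth $\beta\colon\R\to[-1,1]$ with $\beta(s)=\sign s$ for $|s|\ge\frac12$. Then
\begin{equation}\label{beta}
|\varphi-\beta(\varphi)|\le C\sqrt{\eps a},\qquad|\nabla\beta(\varphi)|\le C\sqrt{ae}.
\end{equation}
If $\eps_k\to0$ and $\int e_k\le C$, a subsequence of $\varphi_k$ converges in $L^2(\Omega)$ to some $\chi\in BV(\Omega;\{\pm1\})$ by \cite{Mod87} and \eqref{W}. For sets of finite perimeter and differentiation of measures we refer to \cite{AFP}.

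\medskip
\noindent\textbf{Traces and varifolds:} A finite measure $\alpha$ on $\Ob$ has the \emph{trace property} if $\int u^2d\alpha\le C\|u\|_{H^1}^2$ for $u\in C^1(\Ob)$. Restriction then extends to a bounded map $H^1(\Omega)\to L^2(\alpha)$, which commutes with composition by Lipschitz functions. Values of $H^1$-functions with respect to $\alpha$ are understood in this way.

We identify an \emph{integral varifold} with its weight $\theta\,\Hd\llcorner\Sigma$, where $\Sigma$ is countably $(d-1)$-rectifiable and $\theta\in\mathbb N$. We use the following two results.

\begin{theorem}[{\cite[5.5]{All72}}]\label{allard}
Let $U$ be a finite measure on $\R^d\times\mathbb G$ with first marginal $\En$. Assume that $|\int P:\nabla X\,dU|\le C\|X\|_\infty$ for $X\in C^1_c(\R^d)^d$ and that $\liminf_{r\to0}r^{1-d}\En(B_r(y))>0$ for $\En$-almost all $y$. Then $\En=\vartheta\,\Hd\llcorner\Sigma$ with $\Sigma$ countably rectifiable, and $U=(x,\Pe)_\#\En$ for the tangent projection $\Pe$ of $\Sigma$.
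\end{theorem}

\begin{theorem}[{\cite[4.4.2]{Hut}}]\label{hutch}
Let $\mathfrak m_k\wto\mathfrak m$ be nonnegative measures on a compact subset of a Euclidean space, and $\int|z_k|^2d\mathfrak m_k\le C$. Then $z_k\mathfrak m_k\wto z\mathfrak m$ for a subsequence and some $z\in L^2(\mathfrak m)$, and $\int\Phi|z|^2d\mathfrak m\le\liminf\int\Phi|z_k|^2d\mathfrak m_k$ for all continuous $\Phi\ge0$.
\end{theorem}

The next lemma is a simple case of the compactness principle in \cite{RoSa}.

\begin{lemma}\label{select}
Let $Y$ be a separable metric space, $y_k\colon(0,T)\to Y$ measurable and $\Lambda_k\ge0$ bounded in $L^1(0,T)$. Assume that for almost all $t$ there is $y(t)\in Y$ such that every subsequence on which $\Lambda_k(t)$ is bounded has a further subsequence with $y_k(t)\to y(t)$. Then $y$ is measurable and $y_k\to y$ in measure.
\end{lemma}
\begin{proof}
By Fatou's lemma $L(t)=\liminf\Lambda_k(t)$ is finite almost everywhere. Since $y(t)$ is the limit along the indices with $\Lambda_k(t)\le L(t)+1$, it is measurable. For fixed $M$ we have $\operatorname{dist}(y_k,y)1_{\{\Lambda_k\le M\}}\to0$ almost everywhere, and $|\{\Lambda_k>M\}|\le C/M$.
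\end{proof}

Finally we need a form of Allard's constancy lemma \cite{All86}.

\begin{lemma}\label{const}
Let $u_k$ be bounded in $L^1(B)$ for a ball $B$ and converge to a constant in distributions. Assume $\nabla u_k=\di Y_k+\lambda_k$ with $Y_k\to0$ in $L^1(B)$ and $\lambda_k$ bounded as measures. Then $u_k$ converges to this constant in measure.
\end{lemma}
\begin{proof}
After mollification we may assume that everything is smooth. Let $\phi\in C_c^\infty(B)$ and let $\mathcal K$ be the gradient of the fundamental solution of $\Delta$. Then $\phi u_k=\mathcal K*\di(\phi Y_k)+\mathcal K*\tilde\lambda_k$, with $\tilde\lambda_k$ supported in $B$ and bounded in $L^1$. The first term tends to zero in distributions, and in measure by the weak $L^1$-estimate for singular integrals. The second term is relatively compact in $L^1(B)$, so it converges in $L^1(B)$ to the distributional limit of $\phi u_k$.
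\end{proof}

\section{Sharp Interface Limit for the Surfactant Model}

We first state what is needed at a fixed time. Fix $E_1<\infty$ and $m_1<1$. We call $(\eps,\varphi,\mu,q)$ \emph{admissible with bound} $\Lambda\ge1$ if $\varphi,\mu,q\in H^1(\Omega)$, $q$ has values in $\overline I$, \eqref{m4} holds weakly with $\partial_n\varphi=0$, and
\[\int_\Omega e\le E_1,\qquad\Big|\int_\Omega\varphi\Big|\le m_1|\Omega|,\qquad\int_\Omega|\nabla\mu|^2+(1+a)|\nabla q|^2\le\Lambda^2 .\]

\begin{proposition}\label{prop:est}
There are $C,\eps_0>0$ independent of $\Lambda$ such that, for admissible tuples with $\eps\le\eps_0$ and with $K:=\Lambda+\eps\Lambda^2$,
\[\|\mu\|_{H^1}\le C\Lambda,\qquad\int_\Omega u^2a\le CK\|u\|_{H^1}^2\quad\text{for all }u\in H^1(\Omega).\]
\end{proposition}

\begin{theorem}[Compactness at a fixed time]\label{thm:stat}
Let $(\eps_k,\varphi_k,\mu_k,q_k)$ be admissible with a common bound. Let $\eps_k\to0$, $\varphi_k\to\chi$ in $L^2$, $q_k\wto q$ in $H^1$ and $a_k\wto\alpha$. Let $\psi\in C^1(\overline I)$ and let $X\in C^1(\Ob)^d$ be tangential. Then:
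\begin{enumerate}
\item $\alpha$ has the trace property, and strongly in $H^1(\Omega)'$
\[\psi(q_k)a_k\to\psi(q)\alpha,\qquad\psi(q_k)X\cdot\nabla\beta(\varphi_k)\to\psi(q)X\cdot D\chi .\]
\item $\omega=2\sigma(q)\alpha$ is an integral varifold, whose multiplicity in $\Omega$ is odd exactly on the reduced boundary of $\{\chi=1\}$, up to a null set. Moreover $\xi_k\to0$ in $L^1(\Omega)$ and $(x,q_k,\Pe_k)_\#a_k\wto(x,q,\Pe)_\#\alpha$.
\item $\displaystyle\mathcal A_k:=\int_\Omega2h(q_k)a_k\Pe_k:\nabla(\psi(q_k)X)+\psi(q_k)X\cdot\big(a_k\nabla h(q_k)+\mu_k\nabla\beta(\varphi_k)\big)\,dx\to0$.
\end{enumerate}
\end{theorem}

Both results are proved in Section~\ref{sec:stat}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By a diagonal argument it suffices to work on a fixed interval $(0,T)$.

\emph{Step 1: Bounds.} Let $c_k=g(q_k)$. The energy inequality bounds $\ve_k$ in $L^\infty(0,T;L^2)$ and $e_k,c_k$ in $L^\infty(0,T;L^1)$. With the inequalities of Korn and Poincar\'e it also bounds
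\[\Lambda_k^2:=1+\|\ve_k\|_{H^1}^2+\|c_k\|_{H^1}^2+\int_\Omega|\nabla\mu_k|^2+(1+a_k+m)|\nabla q_k|^2\]
in $L^1(0,T)$. The mean of $\varphi_k$ is conserved, so the solution is admissible with bound $\Lambda_k(t)$ for almost all $t$. Hence $\ve_k,\mu_k,q_k,c_k$ converge weakly in $L^2(0,T;H^1)$ along a subsequence. Interpolation between $L^1$ and $L^6$ gives
\begin{equation}\label{int}
\int_\Omega m_b\le C\Lambda_k^{9/5},\qquad\int_\Omega m_b^{16/15}+|c_k|^{8/3}\le C\Lambda_k^2 .
\end{equation}
Let $K_k=\Lambda_k+\eps_k\Lambda_k^2$. Both $K_k$ and $\Lambda_kK_k^{1/2}\le\Lambda_k^{3/2}+\sqrt{\eps_k}\Lambda_k^2$ are uniformly integrable on $(0,T)$. By Proposition~\ref{prop:est} and \eqref{int}, so is
\[\|S_k\ve_k-m\nabla q_k\|_{L^1(\Omega)}\le C\big(\Lambda_kK_k^{1/2}+\Lambda_k^{19/10}\big).\]
The fluxes in \eqref{m1} and \eqref{m3} are bounded in $L^2(0,T;L^1)$. We apply the Arzel\`a-Ascoli theorem to the weakly continuous representatives. For a subsequence, $\varphi_k\to\chi$ in $C([0,T];L^2)$ with $\chi(t)$ bounded in $BV(\Omega;\{\pm1\})$, and for every $t\in[0,T]$
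\[S_k(t)\wto S(t)\ \text{ as measures},\qquad\mathbb P_\sigma(\rho\ve_k)(t)\wto\mathbf p(t)\ \text{ in }L^2 .\]
We may also assume that the initial values and $E^{\eps_k}(0)$ converge weakly.

\emph{Step 2: Compactness in time.} Let $\mathfrak m_k(t)=(x,q_k,\Pe_k)_\#a_k(t)$, and consider
\[y_k=(\ve_k,c_k,\xi_k,\mathfrak m_k)\in L^2\times L^2\times L^1\times\mathcal M(\Ob\times\overline I\times\mathbb G),\]
with a metric for weak-$*$ convergence of bounded sets in the last factor. Fix $t$ outside a null set and a subsequence on which $\Lambda_k(t)$ is bounded. Along a further subsequence, $\ve_k(t)\wto\ve_*$, $c_k(t)\wto c_*$ and $q_k(t)\wto q_*=g^{-1}(c_*)$ in $H^1$, and $a_k(t)\wto\alpha_*$. By Theorem~\ref{thm:stat}, $y_k(t)$ converges and
\[S(t)=c_*\,dx+f(q_*)\,\alpha_*,\qquad\mathbf p(t)=\mathbb P_\sigma(\rho(\chi(t))\ve_*).\]
The measure $\alpha_*$ is singular with respect to $dx$. Thus $S(t)$ determines $c_*$, hence $q_*$ and its trace, and then $\alpha_*$ because $f>0$. Since $\rho(\chi)>0$, $\mathbf p(t)$ determines $\ve_*$. So the limit of $y_k(t)$ does not depend on the subsequence, and Lemma~\ref{select} applies.

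After passing to a subsequence, $y_k(t)$ converges for almost all $t$. We denote the limit of $a_k(t)$ by $\alpha_t$ and set $\omega_t=2\sigma(q)\alpha_t$. This gives i) of Definition~\ref{def:lim}. Moreover $\ve_k\to\ve$ in $L^2(Q_T)$ and $c_k\to c=g(q)$ in $L^r(Q_T)$ for $r<\frac83$. Since $G\circ g^{-1}$ is Lipschitz, all convergences stated in the theorem follow.

Lemma~\ref{select} also shows that the convergences in Theorem~\ref{thm:stat} i) and iii) hold in measure on $(0,T)$. By Proposition~\ref{prop:est} and \eqref{beta}, the squared $H^1(\Omega)'$-norms in i) are at most $CK_k$, and $|\mathcal A_k|\le C\Lambda_kK_k^{1/2}$. Vitali's theorem yields $\mathcal A_k\to0$ in $L^1(0,T)$ and
\begin{equation}\label{strong}
\psi(q_k)a_k\to\psi(q)\alpha_t,\quad\psi(q_k)X\cdot\nabla\beta(\varphi_k)\to\psi(q)X\cdot D\chi\quad\text{in }L^2(0,T;H^1(\Omega)').
\end{equation}
In particular $\ve\in L^1(\omega_tdt)$.

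\emph{Step 3: The equations.} We apply Theorem~\ref{hutch} to $\mathfrak m_k(t)\,dt$ and $z_k=\nabla q_k$. The limit measure is concentrated on a graph over $(x,t)$. Hence there is $\ze\in L^2(\alpha_tdt)^d$ with
\begin{equation}\label{z}
\iint\Phi(x,t,q_k,\Pe_k)\cdot\nabla q_k\,a_k\,dx\,dt\to\iint\Phi(x,t,q,\Pe)\cdot\ze\,d\alpha_t\,dt
\end{equation}
for all continuous $\Phi$. In particular $2M_\Gamma\sigma a_k\nabla q_k\wto M_\Gamma\ze\,\omega_tdt$. By \eqref{strong} and the weak convergence of $\ve_k$ we have $f(q_k)a_k\ve_k\wto c^\Gamma\ve\,\omega_tdt$. By \eqref{int}, $\sqrt{m_b(\varphi_k,q_k)}\to\sqrt{m_b(\chi,q)}$ in $L^2(Q_T)$. This identifies first the weak $L^2$-limit of $\sqrt{m_b}\nabla q_k$ and then the limit of $m_b\nabla q_k$. By \eqref{alg}, $\Te_k\wto\sigma\Pe\,\omega_tdt$.

The remaining terms are products of a strongly and a weakly convergent factor in $L^2(Q_T)$, so \eqref{l1}--\eqref{l3} hold. Property v) follows from the convergence of the energies and lower semicontinuity, including that in Theorem~\ref{hutch}.

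Next we multiply $\mathcal A_k$ by a continuous function of $t$, integrate, and use \eqref{strong}, \eqref{z} and $\mu_k\wto\mu$. For almost all $t$ we obtain
\[\int\sigma\psi\,\Pe:\nabla X+(\sigma\psi'\Pe\ze+\psi\sigma'\ze)\cdot X\,d\omega_t+\int\psi\mu X\cdot dD\chi=0 .\]
By separability the null set can be chosen independently of $\psi$ and $X$. For $\psi=\Psi/\sigma$ this is \eqref{l4}, with $\He$ given by \eqref{l5}. The trace property gives $\He\in L^2(\omega_t)^d$.

\emph{Step 4: The normal velocity.} Let $\mathbf u=\ve-M_\Gamma\ze/c^\Gamma$. The flux in \eqref{l2} is $\mathbf j=\mathbf j_0+c^\Gamma\mathbf u\,\omega_t$ with $\mathbf j_0\in L^1(Q_T)$. Let $\mo{\cdot}{r}$ denote convolution in space at scale $r$ with a nonnegative mollifier that is supported in $B_1$ and positive on $\overline B_{1/2}$. We work on compact subsets of $\Omega$.

If $|\mo\chi{r/4}(x)|\le\frac12$, both phases fill a fixed fraction of $B_{r/4}(x)$. The relative isoperimetric inequality then gives $\omega_t(B_{r/4}(x))\ge r^{d-1}/C$. Hence there is $\kappa>0$ such that
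\begin{equation}\label{dich}
|\mo\chi{r/4}|\le\tfrac12\quad\Longrightarrow\quad r\mo Sr\ge\kappa\ \text{ or }\ r\mo{|c|}r\ge\kappa .
\end{equation}
Choose a smooth $\zeta$ with $\zeta=1$ on $(-\infty,\kappa/2]$ and $\zeta=0$ on $[\kappa,\infty)$, and set
\[\Theta_r=\beta(\mo\chi{r/4})\,\zeta(r\mo Sr).\]
The set $\{r\mo Sr\ge\kappa/2\}$ has measure $O(r)$, so $\Theta_r\to\chi$ in $L^1_{loc}$. By \eqref{dich} and \eqref{l2},
\[|\partial_t\Theta_r|\le Cr|\partial_t\mo\chi{r/4}|\,\mo{|c|}r1_{\{r\mo{|c|}r\ge\kappa\}}+C\mo{|\mathbf j|}{2r}1_{\{r\mo Sr\ge\kappa/2\}} .\]
By \eqref{l3}, $r\partial_t\mo\chi{r/4}$ is bounded in $L^2$. Since $\mo{|c|}r\to|c|$ in $L^2$, the first term tends to zero in $L^1$. So does the contribution of $\mathbf j_0$ to the second term. Therefore $|\partial_t\chi|\le C|\mathbf u|\,\omega_tdt$. It follows that $\chi\in BV(Q_T)$ and $|D_{x,t}\chi|\ll\omega_tdt$.

Now let $F\in C^1(\R^{d+1})$, $\phi\in C^1_c(Q_T)$, and $b\in C_c^1(\R)$ with $b'(0)=1$. We test \eqref{l2} with $\delta\,b(F/\delta)\,\phi$ and let $\delta\to0$. The absolutely continuous parts of $S$ and $\mathbf j$ do not contribute, because $\nabla_{x,t}F=0$ Lebesgue almost everywhere on $\{F=0\}$. We obtain
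\[\partial_tF+\mathbf u\cdot\nabla F=0\qquad\omega_tdt\text{-a.e. on }\{F=0\}.\]
By De Giorgi's structure theorem, $|D_{x,t}\chi|$ is carried by countably many sets $\{F=0,\ \nabla_{x,t}F\ne0\}$, on which $D_{x,t}\chi$ is parallel to $\nabla_{x,t}F$. Hence $\partial_t\chi+\mathbf u\cdot D\chi=0$, which is iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
We define $\Lambda=\Lambda_k$ as above, without the term $a_k|\nabla q_k|^2$. The convergence of $\varphi_k$ and $\ve_k$, the bounds \eqref{int} and equation \eqref{l3} follow as before, where now $\mu$ is the weak limit of $\mu_k-\bar\mu_k$ and $\bar\mu_k$ is the mean of $\mu_k$. We repeat Step 4 before taking the limit, with $r=\eps$, and drop the index $k$.

Integrating \eqref{m4} and using \eqref{W} gives $\eps|\bar\mu|\le C\sqrt\eps$. For almost all $t$ we have $\varphi\in H^2\subset C(\Ob)$. Testing \eqref{m4} with the nondecreasing function $W'(\varphi)^51_{\{|\varphi|>1\}}$ of $\varphi$ gives
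\[\|W'(\varphi)1_{\{|\varphi|>1\}}\|_{L^6}\le C\eps\|\mu\|_{L^6}\le C\sqrt\eps\Lambda .\]
We have $W(s)\le|sW'(s)|$ for $|s|>1$, $\int W(\varphi)\le C\eps$, and $\|\varphi\|_{L^3}\le C\eps^{-1/4}$ by interpolation. Therefore
\begin{equation}\label{epsS}
\|\eps S\|_{L^2}\le C\eps^{1/4}\Lambda .
\end{equation}

Suppose that $|\varphi(x)|\le\frac12$ and that the mean of $W(\varphi)+\eps^2\mu^2$ over $B_{\eps/4}(x)\subset\Omega$ is at most one. After rescaling by $\eps$, the functions $(\pm\varphi-1)_+$ are subsolutions of Poisson equations, and they and the right-hand sides are bounded in $L^2$. So $\varphi$ is bounded in a smaller ball \cite[Theorem 8.17]{GT}, and then bounded in $H^2\subset C^{1/2}$ in a still smaller one. Hence the mean of $W(\varphi)$ is at least $1/C$. We conclude that, for some $\kappa>0$ and small $\eps$,
\[|\mo\varphi{\eps/4}|\le\tfrac12\quad\Longrightarrow\quad\eps\mo S\eps\ge\kappa\ \text{ or }\ \eps Y\ge\kappa,\qquad Y:=\mo{|c|}\eps+\mo{(\mu-\bar\mu)^2}\eps^{1/2}.\]
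Here $\|Y\|_{L^6}\le C\Lambda$. With $\zeta$ as in Step 4, $\Theta=\beta(\mo\varphi{\eps/4})\zeta(\eps\mo S\eps)$ tends to $\chi$ in $L^2_{loc}$. We apply $\partial_t^\bullet=\partial_t+\ve\cdot\nabla$ to its two factors.

By \eqref{m3}, $\|\eps\partial_t^\bullet\mo\varphi{\eps/4}\|_{L^{3/2}}\le C\Lambda$. The set $\{|\mo\varphi{\eps/4}|\le\frac12\}$ has measure at most $C\eps$ at each time, because $\|\varphi-\mo\varphi{\eps/4}\|_{L^2}^2\le C\eps$. Since $\eps Y\ge\kappa$ wherever $\beta'\zeta\ne0$, the first factor contributes at most $C\eps^{1/6}\Lambda^2$ to $\|\partial_t^\bullet\Theta\|_{L^1}$. For the second factor, \eqref{m2} gives
\[\eps\partial_t^\bullet\mo S\eps=\eps\di\mo{m_b\nabla q}\eps+\big(\ve\cdot\nabla\mo{\eps S}\eps-\di\mo{\eps S\ve}\eps\big).\]
The commutator has $L^1$-norm at most $C\|\nabla\ve\|_{L^2}\|\eps S\|_{L^2}\le C\eps^{1/4}\Lambda^2$, by \cite[Lemma II.1]{DL} and \eqref{epsS}. The other term is bounded in $L^{32/31}$ in space-time by \eqref{int}, and it only matters on the set $\{\eps\mo S\eps\ge\kappa/2\}$ of measure $O(\eps)$.

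Thus $\partial_t^\bullet\Theta\to0$ in $L^1_{loc}$, and $\partial_t\chi+\di(\chi\ve)=0$ in $Q$. By Hardy's inequality for $\ve\in L^2(0,T;H^1_0)$, the test functions need not vanish on $\partial\Omega$. Comparison with \eqref{l3} gives $\int\tilde m(\chi)\nabla\mu\cdot\nabla\phi=0$ for all $\phi\in H^1(\Omega)$, so $\nabla\mu=0$.
\end{proof}

\section{Compactness for the Stationary Problem}\label{sec:stat}

In this section we prove Proposition~\ref{prop:est} and Theorem~\ref{thm:stat}. For an admissible tuple $W'(\varphi)\in L^2$, so $\varphi\in H^2\subset L^\infty$, and then $\varphi\in W^2_6(\Omega)$. We write $h$ for $h(q)$. From \eqref{m4} we get $\di\Te=\mu\nabla\varphi+a\nabla h$, and $\Te n=e\,n$ on $\partial\Omega$. Hence
\begin{equation}\label{stress}
\int_\Omega\Te:\nabla X=-\int_\Omega(\mu\nabla\varphi+a\nabla h)\cdot X+\int_{\partial\Omega}e\,X\cdot n\qquad\text{for }X\in H^1(\Omega)^d .
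\end{equation}
Note that $\|a\nabla h\|_{L^1}\le C\Lambda$. Let $N(x)=|x|^{-1}$ if $d=3$ and $N(x)=\log(3\operatorname{diam}\Omega/|x|)$ if $d=2$. For $y\in\Ob$ let $N_y=N(\cdot-y)$ and $X_y=N_y\,(x-y)$. Then $|X_y|\le C$ and $|\nabla X_y|\le CN_y$ in $\Omega$, and $\|N_yu\|_{L^2}\le C\|u\|_{H^1}$ by Hardy's inequality. Since $\nabla X_y=N_y\Id-|x-y|^{-d}(x-y)\otimes(x-y)$, \eqref{alg} gives
\begin{equation}\label{pos}
\Te:\nabla X_y\ge2haN_y+\big((d-2)N_y-|x-y|^{2-d}\big)e\ge2haN_y-e .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
For small $\eps$ there is $X\in C^1_c(\Omega)^d$ with $\|X\|_{C^1}\le C$ and $\int\varphi\di X=1$. Otherwise a sequence with $\eps\to0$ would converge to a function $\chi$ with $|\chi|=1$ and $D\chi=0$, contrary to $m_1<1$. For this $X$, \eqref{stress} shows that the mean of $\mu$ equals
\[\bar\mu=\int_\Omega\Te:\nabla X+a\nabla h\cdot X-\varphi\di((\mu-\bar\mu)X).\]
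Thus $\|\mu\|_{H^1}\le C\Lambda$.

Let $B=\int_{\partial\Omega}e$. If $X=X_y$, or if $X$ is a smooth extension of $n$, then integration by parts and $|\varphi|\le1+C\sqrt{\eps a}$ give
\[\Big|\int_\Omega\mu\nabla\varphi\cdot X\Big|\le C\Lambda+C\int_{\partial\Omega}|\mu\varphi|\le C\Lambda(1+\sqrt{\eps B}).\]
Using the extension of $n$ in \eqref{stress}, we find $B\le C\Lambda(1+\sqrt{\eps B})$, so $B\le CK$. Using $X_y$ and \eqref{pos}, we then obtain
\begin{equation}\label{kato}
\int_{\partial\Omega}e+\sup_{y\in\Ob}\int_\Omega N_y\,a\le CK .
\end{equation}
The kernel $\mathcal G$ of $(1-\Delta)^{-1}$ on $\R^d$ satisfies $0\le\mathcal G\le CN$ on $\Ob-\Ob$. For $u\in C^1(\Ob)$, extension to $\R^d$ and \eqref{kato} give
\[\|ua\|_{H^1(\Omega)'}^2\le C\iint\mathcal G(x-y)\,(ua)(x)\,(ua)(y)\le CK\int u^2a .\]
Together with $\int u^2a\le\|ua\|_{H^1(\Omega)'}\|u\|_{H^1}$ this proves the claim.
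\end{proof}

From now on constants may depend on $\Lambda$, and $\eps$ is small in dependence on $\Lambda$.

\begin{lemma}\label{point}
For admissible tuples,
\begin{equation}\label{pw}
|\varphi|\le2,\qquad e\le C(1+a),\qquad\eps\|\nabla\varphi\|_{L^\infty}+\eps^{3/2}[\nabla\varphi]_{C^{1/2}}\le C .
\end{equation}
Moreover, for $0<\delta\le1-s_0$ and $0\le\zeta\in C^1(\Ob)$,
\begin{equation}\label{tail}
\int_{\{|\varphi|\ge1-\delta\}}e\,\zeta\le C\delta\int_\Omega e\,\zeta+C\sqrt\eps\,\|\zeta\|_{C^1}.
\end{equation}
\end{lemma}
\begin{proof}
We extend $\varphi,\mu,q$ to a neighbourhood of $\Ob$ by reflection along the normals. Since $\partial_n\varphi=0$, the extension of $\varphi$ lies in $W^2_6$. It solves \eqref{m4} with the Laplace operator of a Lipschitz metric that is Euclidean in $\Omega$. For $x_0\in\Omega$ the function $U(y)=\varphi(x_0+\eps y)$ solves
\[\mathcal LU=hW'(U)-\tilde\mu,\qquad\|\tilde\mu\|_{L^6}\le C\eps^{1-d/6}\le C\sqrt\eps ,\]
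where the coefficients of $\mathcal L-\Delta$ are $O(\eps R)$ on $B_R$ for $R\ge1$.

Testing \eqref{m4} with $\pm(\pm\varphi-1)_+^5$ and using \eqref{W} gives $\|(\pm\varphi-1)_+\|_{L^6}\le C\eps$. So $(\pm U-1)_+$ has $L^6$-norm at most $C\sqrt\eps$, and $\mathcal L(\pm U-1)_+\ge-|\tilde\mu|$. By \cite[Theorem 8.17]{GT}, $|\varphi|\le1+C_0\sqrt\eps$.

The functions $u=1+C_0\sqrt\eps\mp U$ are nonnegative and satisfy $|\mathcal Lu|\le Cu+C\sqrt\eps+|\tilde\mu|$. Harnack's inequality and the $L^6$-estimate \cite[Theorems 8.17, 8.18, 9.11]{GT} give
\[\|u\|_{W^2_6(B_1)}\le C(u(0)+\sqrt\eps).\]
Thus $U$ is bounded in $W^2_6(B_1)\subset C^{1,1/2}$. Choosing the sign of $U(0)$, we also get $|\nabla U(0)|^2\le C(W(U(0))+\eps)$. This proves \eqref{pw}.

For \eqref{tail} we test \eqref{m4} with $b(\varphi)\zeta$, where $b(s)=s-\sign s$ for $|s|\ge1-\delta$ and $b(s)=-\delta s/(1-\delta)$ otherwise. In the first range $b'=1$ and $W'b\ge W$. In the second range $b'\ge-C\delta$ and $W'b\ge-C\delta W$, since $W'b\ge0$ for $|s|\ge s_0$. Finally $|b|\le C\sqrt W$, so the integrals of $\mu b\zeta$ and $\eps b\nabla\varphi\cdot\nabla\zeta$ are at most $C\sqrt\eps\|\zeta\|_{C^1}$ in absolute value.
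\end{proof}

\begin{lemma}\label{disc}
For admissible tuples, $\int_\Omega\xi_+\le C\ell^{-2}$, where $\ell=|\log\eps|$.
\end{lemma}
\begin{proof}
Let $\gamma=\ell^{-6}$ and $R=\gamma^{-7}$. We keep the extension from the previous proof. Cover $\Omega$ by balls $B_i$ of radius $R\eps$ with centres in $\Omega$, such that the triple balls $3B_i$ have bounded overlap. Let $h_i$ be the mean of $h$ on $3B_i$. Call $B_i$ bad if $\int_{3B_i}|\nabla h|^2>\eps^{d-3/2}$. There are at most $C\eps^{3/2-d}$ bad balls and $e\le C/\eps$, so they contribute at most $CR^d\sqrt\eps$.

Rescale a good ball by $\eps$, and set $\mathcal W=h_iW$. The Sobolev-Poincar\'e inequality and the local $W^2_6$-bounds give
\[\Delta U=\mathcal W'(U)+F\ \text{ in }B_{3R},\qquad\|F\|_{L^6}\le CR^2\eps^{1/4}.\]
Let $u$ be the mollification of $U$ at scale $\tau=\eps^{1/10}$. Since $W\in C^3$, we have on $B_{2R}$
\[\|u-U\|_{C^1}\le C\sqrt\tau,\qquad\Delta u=\mathcal W'(u)+F_1,\qquad|F_1|+|\nabla F_1|\le C\tau+C\tau^{-3/2}\|F\|_{L^6}\le R^{-1}.\]
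Define $\Phi$ on $[-2,2]$ by
\[\Phi(-2)=0,\qquad\Phi'(s)=\gamma\exp\Big(-\int_{-2}^s\frac{|\mathcal W'|}{2(\mathcal W+\gamma)}\Big).\]
Each of the four intervals between $\pm s_0$, $\pm1$ and $\pm2$ that end at a well contributes at most $\frac12\log(C/\gamma)$ to the integral, since $\mathcal W$ is monotone there. The interval $[-s_0,s_0]$ contributes at most $C$. Hence $\gamma^3/C\le\Phi'\le\gamma$.

We claim that $Z=\frac12|\nabla u|^2-\mathcal W(u)-\Phi(u)\le\gamma$ in $B_R$. If $Z(y_0)>\gamma$, then $Z-(\sup_{B_{2R}}Z)|y-y_0|^2/R^2$ has an interior maximum in $B_R(y_0)$. At this point $Z>\gamma$, $|\nabla Z|\le C/R$ and $\Delta Z\le C/R$. In particular $|\nabla u|^2\ge2(\mathcal W+\gamma)$, and so $-\Phi''|\nabla u|^2\ge|\mathcal W'|\Phi'$. With $A=\mathcal W'+\Phi'$ we have $\nabla^2u\,\nabla u=A\nabla u+\nabla Z$, which gives $|\nabla^2u|^2\ge A^2-C/(R\sqrt\gamma)$. Therefore
\begin{align*}
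C\gamma^7\ge\Delta Z&=|\nabla^2u|^2+\nabla u\cdot\nabla F_1-\Phi''|\nabla u|^2-A(\mathcal W'+F_1)\\
&\ge A\Phi'+|\mathcal W'|\Phi'-C\gamma^{13/2}\ge(\Phi')^2-C\gamma^{13/2}.
\end{align*}
For small $\gamma$ this contradicts $\Phi'\ge\gamma^3/C$, and the claim follows.

Thus $\xi\le C\gamma/\eps+|h-h_i|a$ on good balls. By Poincar\'e's inequality the second term contributes at most $CR\eps\|a\|_{L^2}\le CR\sqrt\eps$ in total. Let $\delta=\ell^{-2}$. On $\{|\varphi|\le1-\delta\}$ the first term is at most $C\gamma\delta^{-2}a=C\ell^{-2}a$. On the complement we use $\xi\le e$ and \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
It suffices to prove the assertions for a subsequence. Let $\pi_k=\mu_k(\varphi_k-\beta(\varphi_k))$. By \eqref{beta} and Hardy's inequality, $\int N_y|\pi_k|\le C\sqrt{\eps_k}$. By \eqref{pw}, $|\nabla\beta(\varphi_k)|\le Ca_k$. We rewrite \eqref{stress} as
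\begin{gather}
\int_\Omega(\Te_k-\pi_k\Id):\nabla X=-\int X\cdot d\Fe_k,\label{stress2}\\
\Fe_k=\big(\mu\nabla\beta(\varphi)-(\varphi-\beta(\varphi))\nabla\mu+a\nabla h\big)dx-(e-\pi)\,n\,\Hd\llcorner\partial\Omega .\nonumber
\end{gather}
The measures $\Fe_k$ are bounded by Proposition~\ref{prop:est} and \eqref{kato}. We may assume that $|\Fe_k|\wto\lambda$ and $\En_k:=e_k\,dx\wto\En$.

\emph{Step 1: Proof of i).} We use $X_y$ in \eqref{stress2}, cut off between $B_r(y)$ and $B_{2r}(y)$. By \eqref{pos},
\[\int_{B_r(y)}N_ya_k\le C\int_{B_{2r}(y)\setminus B_r(y)}N_ye_k+C(\En_k+|\Fe_k|)(B_{2r}(y))+C\sqrt{\eps_k}.\]
We integrate against $a_k(y)\,dy$ and average over $r=2^{-j}$, $J<j\le2J$. The annuli are disjoint and $\int N_ye_k\le C$ by \eqref{kato} and \eqref{pw}. So the first term gives at most $C/J$. So does the second, by Fubini's theorem, since \eqref{kato} implies $\int_{B_{2r}(x)}a_k\le C/J$ for $x\in\Ob$. Hence
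\[\iint_{\{|x-y|<4^{-J}\}}N(x-y)\,a_k(x)\,a_k(y)\le C/J+C\sqrt{\eps_k}.\]
It follows that $\iint\mathcal G(x-y)a_k(x)a_k(y)\to\iint\mathcal G(x-y)\,d\alpha\,d\alpha$. These are the squared norms in $H^{-1}(\R^d)$. Thus $a_k\to\alpha$ in that space, and in $H^1(\Omega)'$. The trace property of $\alpha$ follows from Proposition~\ref{prop:est}.

If $u_k\wto u$ in $H^1$ and $\phi\in C^1(\Ob)$, then $|u_k-\phi|\wto|u-\phi|$ in $H^1$. Therefore
\begin{equation}\label{tr}
\int|u_k-\phi|\,a_k\to\int|u-\phi|\,d\alpha,
\end{equation}
and the right-hand side is arbitrarily small for suitable $\phi$. Now let $b_k$ be functions with $|b_k|\le Ca_k$ that converge weakly to a measure $b$. Then \eqref{tr} with $u_k=q_k$ gives $\psi(q_k)b_k\wto\psi(q)b$. A second application gives $\int u_k\psi(q_k)b_k\to\int u\,\psi(q)\,db$ whenever $u_k\wto u$ in $H^1$, which is strong convergence in $H^1(\Omega)'$. We apply this to $b_k=a_k$ and to $b_k=X\cdot\nabla\beta(\varphi_k)$. In the second case $b=X\cdot D\chi$, by integration by parts, since $X$ is tangential.

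\emph{Step 2: Lower density bound.} Fix $y\in\Ob$, write $B_r=B_r(y)$ and set $\mathcal I_k(r)=r^{1-d}\int_{B_r}(e_k-\pi_k)$. Approximating $(x-y)1_{B_r}$ by test fields in \eqref{stress2} and using \eqref{alg}, we get for almost all $r$
\begin{equation}\label{mono}
\mathcal I_k'(r)\ge-r^{-d}\int_{B_r}(\xi_k+\pi_k)-r^{1-d}|\Fe_k|(B_r).
\end{equation}
Fix a small $\delta>0$ and let $\ell_k=|\log\eps_k|$. Let $A_k$ be the set of $y\in\Omega$ such that $|\varphi_k(y)|\le1-\delta$ and, for all $r>0$,
\[\int_{B_r}(\xi_k)_++|\pi_k|\le\ell_k^{-1}\En_k(B_r),\qquad|\Fe_k|(B_r)\le\delta^{-1}\En_k(B_r).\]
By Besicovitch's covering theorem, Lemma~\ref{disc} and \eqref{tail}, $\En_k(\Omega\setminus A_k)\le C\delta+o(1)$.

For $y\in A_k$, $\mathcal I_k(r)$ and $r^{1-d}\En_k(B_r)$ agree up to a factor $2$, and \eqref{mono} gives $\mathcal I_k'\ge-2(\ell_k^{-1}r^{-1}+\delta^{-1})\mathcal I_k$. Moreover $\mathcal I_k(\eps_k)\ge1/C_\delta$ by the gradient bound in \eqref{pw}. Since $\int_{\eps_k}^1dr/r=\ell_k$, we obtain
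\[\En_k(B_r(y))\ge r^{d-1}/C_\delta\qquad\text{for }y\in A_k,\ \eps_k\le r\le1 .\]
Such a bound then holds for $\En$ and all $r\le1$ on $A=\bigcap_j\overline{\bigcup_{k\ge j}A_k}$, and $\En(\R^d\setminus A)\le C\delta$. As $\delta$ is arbitrary, $\En$ has positive lower density $\En$-almost everywhere.

\emph{Step 3: Equipartition and rectifiability.} By Lemma~\ref{disc} we may assume $-\xi_k\wto\varsigma$ with $0\le\varsigma\le\En$. Let $\mathcal I(r)=r^{1-d}\En(B_r)$. Integrating \eqref{mono} and letting $k\to\infty$ gives, for almost all $r_1<r_2$,
\[\mathcal I(r_1)+\int_{r_1}^{r_2}r^{-d}\varsigma(B_r)\,dr\le\mathcal I(r_2)+\int_{r_1}^{r_2}r^{1-d}\lambda(B_r)\,dr .\]
For $\En$-almost all $y$ we have $\lambda(B_r)\le C_y\En(B_r)$ for all $r$. By Gronwall's lemma $\mathcal I$ is then bounded, and $\int_0^1r^{-d}\varsigma(B_r)\,dr<\infty$. With Step 2 we conclude that $\liminf_{r\to0}\varsigma(B_r)/\En(B_r)=0$. Hence $\varsigma=0$ and $\xi_k\to0$ in $L^1$. By i), $\En=2h(q)\alpha=\sigma(q)\omega$.

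By \eqref{alg}, \eqref{stress2} and Step 2, any limit of $(x,\Pe_k)_\#\En_k$ satisfies the hypotheses of Theorem~\ref{allard}. So $\En=\vartheta\,\Hd\llcorner\Sigma$ is rectifiable, and
\[\int|\Pe_k-\tilde\Pe|\,d\En_k\to\int|\Pe-\tilde\Pe|\,d\En\qquad\text{for all continuous matrix fields }\tilde\Pe .\]
Together with \eqref{tr} this gives $(x,q_k,\Pe_k)_\#a_k\wto(x,q,\Pe)_\#\alpha$.

\emph{Step 4: Integrality.} We show that $\vartheta(y)/\sigma(q(y))\in\mathbb N$ for $\En$-almost all $y$. We may assume that $\En$ has a tangent plane with multiplicity $\vartheta=\vartheta(y)$ at $y$, that $y$ is an $\En$-Lebesgue point of $\Pe$ and $q$, and that $\lambda(B_r(y))\le C_yr^{d-1}$. If $y\in\partial\Omega$, we may also assume that the plane is tangent to $\partial\Omega$. Choose coordinates $x=(x',x_d)$ in which $y=0$ and the plane is $\{x_d=0\}$. Put $h_*=h(q(y))$ and fix a small $\delta>0$.

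Let $Z_k=\{|x'|<r_k,\ |x_d|<r_k\}$, where $r_k\to0$ so slowly that the following hold: $\eps_k\le r_k^8$, $|\Fe_k|(Z_k)\le C_yr_k^{d-1}$, the measures $r_k^{1-d}\En_k(r_k\,\cdot)$ converge to $\vartheta\,\Hd\llcorner\{x_d=0\}$, and
\begin{equation}\label{small}
r_k^{1-d}\int_{Z_k}|\xi_k|+|\pi_k|+\eps_k|\nabla'\varphi_k|^2+|h(q_k)-h_*|a_k+e_k1_{\{|x_d|>r_k/2\}}\to0 .
\end{equation}
This is possible by Step 3, because $\eps_k|\nabla'\varphi_k|^2\le2e_k(\Pe_k)_{dd}$. By \eqref{tail},
\begin{equation}\label{tail2}
\limsup_{k\to\infty}\,r_k^{1-d}\int_{Z_k}e_k1_{\{|\varphi_k|\ge1-\delta\}}\le C\delta\vartheta .
\end{equation}

For $z$ in the unit ball $B'\subset\R^{d-1}$, the set $L_k(z)=\{x\in Z_k\cap\Omega:x'=r_kz\}$ is a segment. Let $\zeta\in C_c^\infty((-1,1);[0,1])$ equal $1$ on $[-\frac12,\frac12]$, and for $i,j<d$ set
\[u_k(z)=\int_{L_k(z)}\zeta(x_d/r_k)\,e_k\,dx_d,\qquad Y_k^{ij}(z)=\int_{L_k(z)}\zeta(x_d/r_k)(\eps_k\partial_i\varphi_k\partial_j\varphi_k+\pi_k\delta_{ij})\,dx_d .\]
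Then $u_k\wto\vartheta$ and $Y_k\to0$ in $L^1(B')$. We test \eqref{stress2} with $r_k^{2-d}\zeta(x_d/r_k)\,(\phi(x'/r_k),0)$ for $\phi\in C^1_c(B')^{d-1}$. The terms containing $\zeta'$ and $\Fe_k$ are at most $C_y\|\phi\|_\infty$, so $\nabla u_k-\di Y_k$ is bounded as a measure. By Lemma~\ref{const}, $u_k\to\vartheta$ in measure.

We now use \eqref{small}, Fatou's lemma in \eqref{tail2}, and $\int_{\partial\Omega}W(\varphi_k)\le C\eps_k$. They provide a point $z$ and a subsequence such that the restriction $\phi_k$ of $\varphi_k$ to $L=L_k(z)$ has the following properties. With $A=\sqrt{\eps_k/2}\,|\phi_k'|$ and $B=\sqrt{h_*W(\phi_k)/\eps_k}$,
\[\int_L(A^2+B^2)\to\vartheta,\qquad\int_L|A^2-B^2|\to0,\qquad\int_{L\cap\{|\phi_k|\ge1-\delta\}}(A^2+B^2)\le C\delta\vartheta .\]
Moreover the energy on $L\cap\{|x_d|>r_k/2\}$ tends to zero, and so does $W(\phi_k)$ at an end point lying on $\partial\Omega$.

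By \eqref{pw}, for large $k$ we have $|\phi_k|>1-\delta$ on $L\cap\{|x_d|>r_k/2\}$ and at both end points. Also $\phi_k'\ne0$ wherever $|\phi_k|\le1-\delta$. Otherwise \eqref{pw} would give $B^2-A^2\ge1/(C_\delta\eps_k)$ on an interval of length $\eps_k/C_\delta$. Hence $\{|\phi_k|\le1-\delta\}$ consists of a number $n_k$ of intervals, each mapped monotonically onto $[-1+\delta,1-\delta]$. Since $0\le A^2+B^2-2AB\le|A^2-B^2|$, the integral of $A^2+B^2$ over these intervals is
\[n_k\sqrt{h_*}\int_{-1+\delta}^{1-\delta}\sqrt{2W}\,ds+o(1).\]
Thus $|\vartheta-n_k\sqrt{h_*}|\le C\delta\vartheta$ for large $k$, with $C$ independent of $\delta$. So $\theta=\vartheta/\sqrt{h_*}$ is an integer, and $n_k=\theta$ if $\delta$ is small.

It remains to determine the parity. Since $|D\chi|\le C\alpha$, the reduced boundary lies in $\Sigma$ up to a null set. For $\En$-almost all $y\in\Omega$ the blow-up of $\chi$ at $y$ is $\pm\sign x_d$ if $y$ is in the reduced boundary, and is constant otherwise. We can choose $r_k$ and $z$ so that in addition the rescaled $\phi_k$ converge in $L^1$ to this blow-up. The signs of $\phi_k$ at the ends of $L$ are then those of the blow-up, so $n_k$ is odd exactly in the first case. This proves ii).

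\emph{Step 5: Proof of iii).} We test \eqref{stress2} with the tangential field $\psi(q_k)X$. By \eqref{alg},
\[|\mathcal A_k|\le C\int_\Omega(|\xi_k|+|\pi_k|)(1+|\nabla q_k|)+|\varphi_k-\beta(\varphi_k)|\,|\nabla\mu_k| .\]
Since $|\xi_k|\le e_k\le C(1+a_k)$, we have $\int|\xi_k||\nabla q_k|\le C\|\xi_k\|_{L^1}^{1/2}\to0$. By \eqref{beta} and Proposition~\ref{prop:est},
\[\int|\pi_k||\nabla q_k|\le C\sqrt{\eps_k}\Big(\int\mu_k^2a_k\Big)^{1/2}\|\nabla q_k\|_{L^2}\to0 .\]
The remaining terms tend to zero by ii) and \eqref{beta}.
\end{proof}

\section{Existence for the Diffuse Interface System}\label{sec:ex}

Here $\eps$ is fixed and $\rho$ is constant. We use \cite[Theorem 1.3]{AGW}, which gives a weak solution with real-valued $q$, including the energy inequality, for $q_0\in L^2(\Omega)$ under the following conditions.
\begin{enumerate}
\item $f=-h'$ is smooth and nondecreasing, and $h+qf$ has a positive lower bound and is constant outside a compact interval.
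\item $G\in C^2(\R)$ is strictly convex, and $g'$, $m$, $\tilde m$, $\eta$ are continuous and lie between positive constants, with $\tilde m\in C^1$.
\item $W\in C^1(\R)$ is nonnegative and grows at least linearly, and $W'$ grows at most quadratically.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We change $h$ outside $\overline I$ so that $f'\ge0$ has compact support and $\int_\R qf'(q)\,dq=0$. Then i) holds. Choose compact intervals $I_k\uparrow I$ containing $0$, and smooth $\tau_k\colon\R\to I$ with relatively compact range, $0\le\tau_k'\le1$ and $\tau_k(q)=q$ on $I_k$. For $k\ge2$ let $W_k\in C^1$ equal $W$ on $[-k,k]$ and be affine on both remaining half-lines. Define
\[g_k(q)=\int_0^qg'(\tau_k(s))\,ds,\qquad m_k=m_b(\varphi,\tau_k(q))+\tfrac2\eps(M_\Gamma\sigma)(\tau_k(q))\min\{W_k(\varphi),k\},\]
and let $G_k$ correspond to $g_k$. Then ii) and iii) hold, and we obtain solutions $(\ve_k,\varphi_k,\mu_k,q_k)$ with the given data.

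We have $W_k\le W$ and $|W_k'|\le|W'|$, and on $I$ also $|g_k|\le|g|$ and $G_k\le G$. So the initial values and energies converge by dominated convergence. Moreover $|g\circ\tau_k|\le|g_k|$, so the bounds on $m_b$ in Assumption~\ref{ass} hold with $g_k$ in place of $g$. Finally $|q|\le C|g_k(q)|\le C(1+G_k(q))$.

The energy inequality therefore bounds $\ve_k$, $\varphi_k$ and $c_k=g_k(q_k)$ in the spaces of Definition~\ref{def:eps}, $q_k$ in $L^2(0,T;H^1)$, and $c_k$ in $L^\infty(0,T;L^1)$. The estimates \eqref{int} hold as well. The product $h(q_k)W_k'(\varphi_k)$ is bounded in $L^2(0,T;L^{3/2})$. By \eqref{m4}, $\mu_k$ is then bounded in $L^2(0,T;H^1)$ and $\Delta\varphi_k$ in $L^2(0,T;L^{3/2})$. By the Aubin-Lions lemma, for a subsequence, $\ve_k\to\ve$ in $L^2(Q_T)$ and $\varphi_k\to\varphi$ in $C([0,T];L^r)$ for $r<6$. From
\[\|\nabla(\varphi_k-\varphi_l)\|_{L^2}^2\le\|\Delta(\varphi_k-\varphi_l)\|_{L^{3/2}}\|\varphi_k-\varphi_l\|_{L^3}\]
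we get $\varphi_k\to\varphi$ in $L^2(0,T;H^1)$. Also $W_k(\varphi_k)\to W(\varphi)$ in $C([0,T];L^{6/5})$.

The flux in \eqref{m2} is bounded in $L^{20/19}(0,T;L^1)$, so $S_k(t)\wto S(t)$ for all $t$ along a subsequence. Suppose that $c_k(t)$ is bounded in $H^1$ along a further subsequence, and converges to $c_*$ in $L^2$ and almost everywhere. Then $q_k(t)\to g^{-1}(c_*)\in I$ almost everywhere, and
\[\tfrac1\eps f(g^{-1}(c_*))\,W(\varphi(t))+c_*=S(t).\]
The left-hand side is strictly increasing in $c_*$, so $c_*$ is uniquely determined. By Lemma~\ref{select} and \eqref{int}, $c_k\to c$ in $L^r(Q_T)$ for $r<\frac83$. For a subsequence, $q_k\to q=g^{-1}(c)\in I$ almost everywhere.

It follows that $\sqrt{m_k}\to\sqrt m$ in $L^2(Q_T)$, and hence $\sqrt{m_k}\nabla q_k\wto\sqrt m\nabla q$ in $L^2(Q_T)$. These convergences suffice to pass to the limit in \eqref{m1}--\eqref{m4}. Since $G_k(q_k)\le|q_kc_k|\le Cc_k^2$, the energies converge in $L^1(0,T)$. The energy inequality follows by lower semicontinuity of the dissipation.
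\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AGG} H.~Abels, H.~Garcke and G.~Gr\"un. Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities. \emph{Math. Models Methods Appl. Sci.} 22 (2012), 1150013.
\bibitem{AGLW} H.~Abels, H.~Garcke, K.~F. Lam and J.~Weber. Two-phase flow with surfactants: diffuse interface models and their analysis. In \emph{Transport Processes at Fluidic Interfaces}, Birkh\"auser, 2017. arXiv:1610.08221.
\bibitem{AGW} H.~Abels, H.~Garcke and J.~Weber. Existence of weak solutions for a diffuse interface model for two-phase flow with surfactants. \emph{Commun. Pure Appl. Anal.} 18 (2019), 195--225. Numbering as in arXiv:1710.03082.
\bibitem{ALS} H.~Abels, K.~F. Lam and B.~Stinner. Analysis of the diffuse domain approach for a bulk-surface coupled PDE system. \emph{SIAM J. Math. Anal.} 47 (2015), 3687--3725.
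\bibitem{AL} H.~Abels and D.~Lengeler. On sharp interface limits for diffuse interface models for two-phase flows. \emph{Interfaces Free Bound.} 16 (2014), 395--418.
\bibitem{AR} H.~Abels and M.~R\"oger. Existence of weak solutions for a non-classical sharp interface model for a two-phase flow of viscous, incompressible fluids. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 2403--2424.
\bibitem{All72} W.~K. Allard. On the first variation of a varifold. \emph{Ann. of Math.} 95 (1972), 417--491.
\bibitem{All86} W.~K. Allard. An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled. \emph{Proc. Sympos. Pure Math.} 44 (1986), 1--28.
\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem{BPS} D.~Bothe, J.~Pr\"uss and G.~Simonett. Well-posedness of a two-phase flow with soluble surfactant. In \emph{Nonlinear Elliptic and Parabolic Problems}, Birkh\"auser, 2005, 37--61.
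\bibitem{Cahn} J.~W. Cahn. The impurity-drag effect in grain boundary motion. \emph{Acta Metall.} 10 (1962), 789--798.
\bibitem{Chen} X.~Chen. Global asymptotic limit of solutions of the Cahn-Hilliard equation. \emph{J. Differential Geom.} 44 (1996), 262--311.
\bibitem{Will} \emph{Diffuse approximation of the Willmore energy via the Allen-Cahn first variation}. Preprint, arXiv:2612.31321, 2026.
\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{GMS} L.~Ganedi, A.~Marveggio and K.~Stinson. Convergence of a heterogeneous Allen-Cahn equation to weighted mean curvature flow. arXiv:2412.02567, 2024.
\bibitem{GLS} H.~Garcke, K.~F. Lam and B.~Stinner. Diffuse interface modelling of soluble surfactants in two-phase flow. \emph{Commun. Math. Sci.} 12 (2014), 1475--1522.
\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
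\bibitem{Hut} J.~E. Hutchinson. Second fundamental form for varifolds and the existence of surfaces minimising curvature. \emph{Indiana Univ. Math. J.} 35 (1986), 45--71.
\bibitem{HT} J.~E. Hutchinson and Y.~Tonegawa. Convergence of phase interfaces in the van der Waals-Cahn-Hilliard theory. \emph{Calc. Var. Partial Differential Equations} 10 (2000), 49--84.
\bibitem{Ilm} T.~Ilmanen. Convergence of the Allen-Cahn equation to Brakke's motion by mean curvature. \emph{J. Differential Geom.} 38 (1993), 417--461.
\bibitem{LT} Y.~Liu and Y.~Tonegawa. The sharp interface limit of the two-dimensional Navier-Stokes/Allen-Cahn system as a Brakke flow. arXiv:2611.04631, 2026.
\bibitem{Menne} U.~Menne. Weakly differentiable functions on varifolds. \emph{Indiana Univ. Math. J.} 65 (2016), 977--1088.
\bibitem{Mod85} L.~Modica. A gradient bound and a Liouville theorem for nonlinear Poisson equations. \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.
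\bibitem{Mod87} L.~Modica. The gradient theory of phase transitions and the minimal interface criterion. \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.
\bibitem{RS} M.~R\"oger and R.~Sch\"atzle. On a modified conjecture of De Giorgi. \emph{Math. Z.} 254 (2006), 675--714.
\bibitem{RT} M.~R\"oger and Y.~Tonegawa. Convergence of phase-field approximations to the Gibbs-Thomson law. \emph{Calc. Var. Partial Differential Equations} 32 (2008), 111--136.
\bibitem{RoSa} R.~Rossi and G.~Savar\'e. Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 2 (2003), 395--431.
\end{thebibliography}

\end{document}
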